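\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Home--Away Pattern Sets with at Most One Break per Team}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Miyashiro, Iwasaki and Matsui gave a counting condition that is necessary for a set of home--away patterns to admit a round robin timetable. In 2002 they conjectured that it is sufficient when the number of breaks is minimum, and verified this by computer for up to 26 teams.

We prove the fractional form of the conjecture for every number of teams: when no team has more than one break, their condition is equivalent to the feasibility of Briskorn's linear program. We also show that it characterizes the existence of an integral timetable for $2n$ teams that meet each other $\lambda$ times, provided that $\lambda\ge 2^{14}n^{12}$. The original conjecture, which is the integral case $\lambda=1$, is not settled here.
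\end{abstract}

\section{Introduction} \label{sec:intro}

In a round robin tournament, a team has a \emph{break} when it plays two consecutive rounds both at home or both away. A classical theorem of de Werra says how few breaks there can be.

\begin{theorem} \emph{(de Werra, 1981 \cite{dewerra})} A single round robin tournament for $2n$ teams in $2n-1$ rounds has at least $2n-2$ breaks, and this bound is attained for every $n$. \end{theorem}

Leagues are often scheduled by fixing the venues first and the opponents afterwards (see \cite{survey}). One then needs to know which choices of venues can be realized.

To make this precise, let $n\ge3$ and $\lambda\ge1$ be integers, and consider $2n$ teams and $N=\lambda(2n-1)$ rounds. A \emph{pattern set of index $\lambda$} gives each team a word of length $N$ in the letters H and A, recording whether the team is at home or away in each round. It is \emph{single-break} if no team has more than one break. A \emph{timetable} matches the home teams with the away teams in each round, so that every two teams meet exactly $\lambda$ times altogether. A pattern set is \emph{feasible} if it has a timetable. A \emph{fractional timetable} gives, in each round, a non-negative weight to each pair consisting of a home team and an away team. The weights at each team must total 1 in each round, and the weights of each pair must total $\lambda$ over all rounds.

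For a set $T$ of teams, let $h_r(T)$ and $a_r(T)$ be the numbers of its members that are at home and away in round $r$. We say that a pattern set satisfies the \emph{Subset Condition} if
\[ \sum_{r=1}^N \min\{h_r(T),a_r(T)\}\ \ge\ \lambda\binom{|T|}{2} \qquad\text{for every set $T$ of teams.} \]
For $\lambda=1$ this Hall-type condition is due to Miyashiro, Iwasaki and Matsui \cite{mim}. It is necessary for feasibility (see Lemma~\ref{necessary}), and it can fail when the number of breaks is minimum. For example, the patterns HAHAH, AAHAH and AHHAH, together with their complements, have four breaks, but they leave the first three teams only two opportunities for their three games.

\begin{conjecture} (Miyashiro, Iwasaki and Matsui, 2002 \cite{mim}) A pattern set of index 1 with $2n-2$ breaks is feasible if it satisfies the Subset Condition. \label{conj} \end{conjecture}

The pattern sets in this conjecture are single-break. Indeed, the Subset Condition forces the patterns to be distinct, and only two words have no break. Miyashiro, Iwasaki and Matsui showed that for these pattern sets the condition can be tested in polynomial time, and they confirmed the conjecture by computer for $2n\le26$. Timetables have also been constructed for particular infinite families of single-break pattern sets (see e.g.\ \cite{dewerra, wessel}), and the flexibility of such sets is studied in \cite{lambers}. We know of no earlier sufficiency theorem, integral or fractional, that applies to all of them.

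Briskorn \cite{briskorn} proposed a stronger necessary condition, namely that a fractional timetable should exist. He conjectured that it is sufficient for arbitrary pattern sets of index 1. This was investigated by Kashiwabara \cite{kashiwabara} and disproved by Horbach \cite{horbach}. Conjecture~\ref{conj} predicts that Briskorn's condition adds nothing to the Subset Condition when the number of breaks is minimum. Our first result confirms this.

\begin{theorem} A single-break pattern set, of any index, has a fractional timetable if and only if it satisfies the Subset Condition. \label{fractional} \end{theorem}

Our second result is the integral statement for tournaments in which the teams meet sufficiently often.

\begin{theorem} Let $\lambda\ge 2^{14}n^{12}$. A single-break pattern set of index $\lambda$ for $2n$ teams is feasible if and only if it satisfies the Subset Condition. \label{integral} \end{theorem}

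No slack in the inequalities is assumed in Theorem~\ref{integral}, and there is no divisibility condition. The proof also applies to patterns that are repeated, and so it identifies exactly what the hypothesis of Conjecture~\ref{conj} guarantees in the long run.

\begin{corollary} Let $P$ be a single-break pattern set of index 1 for $2n$ teams, and let $\lambda\ge2^{14}n^{12}$. Then $P$ satisfies the Subset Condition if and only if the pattern set of index $\lambda$ obtained by repeating each word $\lambda$ times is feasible. \label{repeated} \end{corollary}

Section~\ref{sec:prelim} restates the problem with the teams arranged on a circle, and lists the classical results that we use. Theorem~\ref{fractional} is proved in Section~\ref{sec:fractional}, by maximizing entropy over a relaxed problem and using total positivity to show that the maximizer solves the original one. In Section~\ref{sec:integral} we round this solution to obtain Theorem~\ref{integral} and Corollary~\ref{repeated}.

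\section{Preliminaries} \label{sec:prelim}

We begin with the easy direction of our theorems, which is well known.

\begin{lemma} A pattern set that has a fractional timetable satisfies the Subset Condition. \label{necessary} \end{lemma}

\begin{proof} In round $r$, every pair of positive weight inside $T$ contains one home team and one away team. So these pairs have total weight at most $\min\{h_r(T),a_r(T)\}$. Now sum over $r$. \end{proof}

We shall name the teams by integers modulo $2n$. For $a\le b\le a+2n$, the \emph{arc} $(a,b]$ is the set $\{a+1,\dots,b\}$. For each integer $k$, put
\[ L_k=(k-n,k], \qquad R_k=(k,k+n]. \]
A round has \emph{type $k$} if its set of home teams is $L_k$ or $R_k$. Since $L_{k+n}=R_k$, types are taken modulo $n$. The next lemma is the standard description of single-break pattern sets \cite{dewerra, mim, lambers}; we include a proof that covers every index.

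\begin{lemma} If a single-break pattern set satisfies the Subset Condition, then the teams can be named so that every round has one of these $n$ types. \label{circle} \end{lemma}

\begin{proof} The inequality for the set of all teams shows that each round has $n$ home teams. The inequalities for pairs show that the patterns are distinct. Interchange H and A in all even rounds. This does not affect the conclusion, and each pattern now has the form $\mathrm A^p\mathrm H^{N-p}$ or $\mathrm H^p\mathrm A^{N-p}$ with $0\le p<N$.

For $p\ge1$, rounds $p$ and $p+1$ have equally many home teams, so either both of these words occur or neither does. The same then holds for $p=0$, as the first round has $n$ home teams. Let $p_1<\dots<p_n$ be the values that occur. Give the name $i$ to the team with pattern $\mathrm A^{p_i}\mathrm H^{N-p_i}$, and the name $i+n$ to the team with the complementary pattern. If exactly $k$ of the $p_i$ are less than $r$, then the set of home teams in round $r$ is $L_k$. \end{proof}

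A \emph{gap vector} is a family $d=(d_k)$ of non-negative real numbers, one for each type, with sum $\lambda(2n-1)$. For an arc $T$, define
\[ \beta_k(T)=\min\{|T\cap L_k|,|T\cap R_k|\}, \qquad \alpha(T)=\sum_k d_k\beta_k(T)-\lambda\binom{|T|}{2}. \]
We call $d$ \emph{admissible} if $\alpha(T)\ge0$ for every arc $T$. In the situation of Lemma~\ref{circle}, the numbers of rounds of the various types form an admissible gap vector. Since $\alpha(\{k,k+1\})=d_k-\lambda$, an admissible gap vector has $d_k\ge\lambda$ for all $k$.

A \emph{plan} $x$ consists of a non-negative function $x_k$ on unordered pairs of teams for each type $k$. This function must vanish on the pairs inside $L_k$ and inside $R_k$, and must have the same total $z_k$ at every team. We call $x$ a \emph{plan for $d$} if $z_k=d_k$ for all $k$. Put $m(u,v)=\sum_k x_k(u,v)$, and say that $x$ is \emph{exact} if $m(u,v)=\lambda$ for all pairs. The \emph{loss} of a plan on an arc $T$ is
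\[ \ell(T)=\sum_k\ell_k(T), \qquad\text{where}\quad \ell_k(T)=z_k\beta_k(T)-\sum_{\{u,v\}\subseteq T}x_k(u,v). \]
For a plan for $d$ we have
\begin{equation} \sum_{\{u,v\}\subseteq T}\bigl(m(u,v)-\lambda\bigr)=\alpha(T)-\ell(T). \label{excess} \end{equation}
A function $w$ on pairs is determined by its sums $w(T)$ over the pairs inside arcs $T$, because for $u<v<u+2n$
\begin{equation} w(u,v)=w\bigl((u-1,v]\bigr)-w\bigl((u,v]\bigr)-w\bigl((u-1,v-1]\bigr)+w\bigl((u,v-1]\bigr). \label{inex} \end{equation}

For $2\le b-a\le 2n-2$, the \emph{chord} $[a,b]$ is the partition of the teams into the arc $(a,b]$ and its complement. Its \emph{ends} are $a$ and $b$, and $[a,b]=[b,a+2n]$.

\begin{lemma} Each of $\ell_k$ and $\alpha$ takes the same value on an arc and on its complement, and so may be regarded as a function on chords. A plan for $d$ is exact if and only if $\ell(c)=\alpha(c)$ for every chord $c$. \label{exact} \end{lemma}

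\begin{proof} Let $\delta_k(T)=\bigl||T\cap L_k|-|T\cap R_k|\bigr|$, which is unchanged when $T$ is replaced by its complement. Since $2\beta_k(T)=|T|-\delta_k(T)$, we have
\begin{equation}
\begin{aligned}
2\ell_k(T)&=\sum_{u\in T,\,v\notin T}x_k(u,v)-z_k\delta_k(T),\\
2\alpha(T)&=\lambda|T|(2n-|T|)-\sum_kd_k\delta_k(T).
\end{aligned} \label{across}
\end{equation}
This proves the first assertion. Both $\ell$ and $\alpha$ vanish on arcs with at most one team, and hence on their complements. The second assertion now follows from (\ref{excess}) and (\ref{inex}). \end{proof}

We display $x_k$ as the $n\times n$ matrix
\[ X_k(i,j)=x_k(k+1-i,\ k+j) \qquad (1\le i,j\le n), \]
all of whose row and column sums are $z_k$. Replacing $k$ by $k+n$ merely reflects this matrix in its antidiagonal, and none of our definitions depends on which display is used.

For $1\le i,j\le n-1$, we say that the chord $[k-i,k+j]$ has \emph{position $(i,j)$ in type $k$}. Different positions give different chords. If a chord $c$ has no position in type $k$, then one of its arcs lies inside $L_k$ or $R_k$, and so $\ell_k(c)=0$. If it has position $(i,j)$, then
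\begin{equation}
\ell_k(c)=z_k\min\{i,j\}-\sum_{s\le i,\,t\le j}X_k(s,t)
=\min\Bigl\{\sum_{s\le i,\,t>j}X_k(s,t),\ \sum_{s>i,\,t\le j}X_k(s,t)\Bigr\}. \label{loss}
\end{equation}
The first sum attains the minimum when $i\le j$, and the second when $i\ge j$. In particular the \emph{mirror plan} for $d$, in which $X_k=d_kI$ for each $k$, has zero loss on every arc.

We shall use the Karush--Kuhn--Tucker conditions for a differentiable function subject to linear constraints, and the following two classical theorems.

\begin{theorem} \emph{(Sinkhorn, 1964 \cite{sinkhorn})} Let $K$ be a square matrix with positive entries. Exactly one doubly stochastic matrix can be obtained from $K$ by multiplying rows and columns by positive numbers. It is the limit of the sequence obtained from $K$ by alternately normalizing all row sums and all column sums to 1. \label{sinkhorn} \end{theorem}

\begin{theorem} \emph{(K\"onig, 1916; Birkhoff, 1946; see \cite{schrijver})} A non-negative $n\times n$ matrix whose row and column sums all equal $z$ is a non-negative linear combination of at most $n^2$ permutation matrices. If its entries are integers, then it is a sum of $z$ permutation matrices. \label{birkhoff} \end{theorem}

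\section{Fractional timetables} \label{sec:fractional}

In this section we prove the following strengthening of Theorem~\ref{fractional}. The lower bounds in it are needed for the rounding in Section~\ref{sec:integral}.

\begin{theorem} Every admissible gap vector has an exact plan in which, for all $k$,
\begin{align}
X_k(i,i)&\ge\frac{\lambda}{12n^2} &&(1\le i\le n), \label{diagbound}\\
\min\{X_k(i,i+1),X_k(i+1,i)\}&\ge\frac{\alpha([k-i,k+i])^2}{144\lambda n^8} &&(1\le i\le n-1). \label{offbound}
\end{align} \label{plan} \end{theorem}

We need two lemmas. The first compares the scaling factors of consecutive types. Here and below, the use of the Cauchy--Binet formula to transfer the signs of $2\times2$ minors is the basic composition argument of the theory of total positivity \cite{karlin}.

\begin{lemma} Let $K$ be a positive function on unordered pairs of teams such that
\begin{equation} K(u',v)K(u,v')\ge K(u,v)K(u',v') \qquad\text{whenever } u<u'<v<v'<u+2n. \label{cyclic} \end{equation}
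For each type $k$, let $A_k$ be a positive function on the teams. Suppose that the numbers $x_k(u,v)=K(u,v)A_k(u)A_k(v)$, for $u\in L_k$ and $v\in R_k$, define a plan. Then $A_{k+1}/A_k$ is non-decreasing along each of the arcs $L_k\cap L_{k+1}$ and $R_k\cap R_{k+1}$. \label{monotone} \end{lemma}

\begin{proof} Let $g$ and $g'$ be positive functions on $R_k$ and $R_{k+1}$ respectively, such that $g'/g$ is non-decreasing along $R_k\cap R_{k+1}$. Define $h$ on $L_k$ and $h'$ on $L_{k+1}$ by
\[ \frac1{h(u)}=\sum_{v\in R_k}K(u,v)g(v), \qquad \frac1{h'(u)}=\sum_{v\in R_{k+1}}K(u,v)g'(v). \]
Extend $g$ and $g'$ by zero to $\{k+1,\dots,k+n+1\}$. Then $g(v)g'(v')\ge g(v')g'(v)$ for all $v<v'$ in this range. For $k+2-n\le u<u'\le k$, the Cauchy--Binet formula gives
\begin{multline*}
\frac1{h(u)h'(u')}-\frac1{h(u')h'(u)}\\
=\sum_{v<v'}\bigl(K(u,v)K(u',v')-K(u',v)K(u,v')\bigr)\bigl(g(v)g'(v')-g(v')g'(v)\bigr).
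\end{multline*}
In each term $u<u'<v<v'<u+2n$, so the sum is at most zero by (\ref{cyclic}). Hence $h'/h$ is non-decreasing along $L_k\cap L_{k+1}$. Replacing $k$ by $k+n$ gives the same implication with the two sides interchanged.

Start from $g=g'=1$, and apply these two operations alternately. The monotonicity holds at every stage. The successive matrices $\bigl(K(u,v)h(u)g(v)\bigr)$ on $L_k\times R_k$ are those of Theorem~\ref{sinkhorn}, so they converge to $x_k/z_k$. Taking ratios within a column or a row, we see that $h(u')/h(u)\to A_k(u')/A_k(u)$ and $g(v')/g(v)\to A_k(v')/A_k(v)$. The same holds for $h'$, $g'$ and $A_{k+1}$, and the lemma follows. \end{proof}

\begin{lemma} Let $X$ be an $n\times n$ doubly stochastic matrix whose $2\times2$ minors are all non-negative. Then every diagonal entry of $X$ is at least $1/(12n^2)$. \label{diagonal} \end{lemma}

\begin{proof} Let $y=X(i,i)$; we may assume that $y<1/12$. Group the rows, and also the columns, into those before, at and after $i$. Summing each block, some of which may be empty, gives a matrix
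\[ \begin{pmatrix} p&q&r\\ s&y&t\\ u&v&w \end{pmatrix} \]
whose $2\times2$ minors are non-negative. Comparing row and column sums gives $s+y+t=1$, $q-s=t-v=u-r$ and $p+w\le n$.

By transposing if necessary, we may assume that $q\ge s$ and $t\ge v$. Then $q+t\ge1-y>11/12$. By reflecting in the antidiagonal if necessary, we may also assume that $q>11/24$, and so $q^3>1/12$.

If $s\ge q/2$, then $ny\ge py\ge qs\ge q^2/2$. If $s<q/2$, then both $t$ and $u$ are at least $q/2$, and
\[ \tfrac14n^2y\ge pwy\ge ptv\ge tqu\ge\tfrac14q^3. \]
In either case $y\ge q^3/n^2$. \end{proof}

\begin{proof}[Proof of Theorem~\ref{plan}] For the constant gap vector, an arc $T$ with $t$ teams, where $2\le t\le n$, has
\[ \alpha(T)=\frac{\lambda(2n-1)}{n}\Bigl\lfloor\frac{t^2}4\Bigr\rfloor-\lambda\binom t2\ \ge\ \frac{\lambda(t-1)(2n-t-1)}{4n}>0. \]
By taking convex combinations with this vector, we see that every admissible gap vector is a limit of gap vectors for which $\alpha$ is positive on all chords. Exact plans form a compact set, and (\ref{diagbound}) and (\ref{offbound}) are preserved by limits. So we may assume that $\alpha(c)>0$ for every chord $c$.

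The proof has three steps.
\begin{enumerate}[{Step} 1.]
\item We choose a plan of maximum entropy subject to $\ell\le\alpha$, and show that it has the form considered in Lemma~\ref{monotone}.
\item We show that this plan is exact.
\item We use Lemma~\ref{diagonal} to bound its entries near the diagonal.
\end{enumerate}

\begin{center} Step 1. \end{center}

Consider the polytope of plans for $d$ that satisfy $\ell(c)\le\alpha(c)$ for every chord $c$. The mirror plan satisfies these inequalities strictly. Mixing it with a small amount of the plan $X_k(i,j)=d_k/n$ gives a point of the polytope whose matrices have only positive entries.

Let $x$ minimize $\sum_{k,i,j}X_k(i,j)\log X_k(i,j)$ over the polytope. Since $t\log t$ has derivative $-\infty$ at zero, all the entries $X_k(i,j)$ are positive. Put $D(c)=\alpha(c)-\ell(c)\ge0$.

By (\ref{across}), the constraint for $c$ is an upper bound on the sum of $m(u,v)$ over the pairs separated by $c$. The Karush--Kuhn--Tucker conditions therefore give numbers $\mu_c\ge0$ with $\mu_cD(c)=0$, and positive functions $A_k$, such that
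\[ x_k(u,v)=K(u,v)A_k(u)A_k(v) \qquad (u\in L_k,\ v\in R_k), \]
where
\[ K(u,v)=\exp\Bigl(-\sum_{c\text{ separates }u\text{ and }v}\mu_c\Bigr). \]

Let $u<u'<v<v'<u+2n$. A chord cannot separate $\{u,v\}$ from $\{u',v'\}$. If it leaves these four teams together, or separates one from the other three, or separates $\{u,u'\}$ from $\{v,v'\}$, then it contributes equally to the two sides of (\ref{cyclic}). Hence
\begin{equation} \frac{K(u',v)K(u,v')}{K(u,v)K(u',v')}=\exp\Bigl(2\sum_{c\text{ separates }\{u',v\}\text{ from }\{u,v'\}}\mu_c\Bigr). \label{ratio} \end{equation}
In particular (\ref{cyclic}) holds, and Lemma~\ref{monotone} applies.

\begin{center} Step 2. \end{center}

\begin{claim} For every chord $c=[a,b]$,
\[ m(a+1,b)\,m(a,b+1)\le e^{2\mu_c}\,m(a,b)\,m(a+1,b+1). \] \end{claim}

\begin{proof} For integers $u$, $k$ and $v$, define
\[ F(u,k)=\begin{cases}A_k(u)&\text{if }u\le k<u+n,\\0&\text{otherwise,}\end{cases}\qquad
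F'(k,v)=\begin{cases}A_k(v)&\text{if }v-n\le k<v,\\0&\text{otherwise.}\end{cases} \]
If $u<v<u+2n$, then each type that separates $u$ and $v$ has exactly one integer representative $k$ lying in both ranges. Thus
\[ m(u,v)=K(u,v)G(u,v), \qquad\text{where}\quad G(u,v)=\sum_{k\in\mathbb Z}F(u,k)F'(k,v). \]
For $k<k'$ we have
\[ F(a,k)F(a+1,k')\ge F(a+1,k)F(a,k'). \]
Indeed, the right-hand side is zero unless $a+1\le k<k'\le a+n-1$. In that case $a$ and $a+1$ lie in $L_j\cap L_{j+1}$ whenever $k\le j<k'$, and we multiply the inequalities given by Lemma~\ref{monotone}. Using the arcs $R_j\cap R_{j+1}$ in the same way gives
\[ F'(k,b)F'(k',b+1)\ge F'(k,b+1)F'(k',b). \]
By the Cauchy--Binet formula, $G(a,b)G(a+1,b+1)\ge G(a+1,b)G(a,b+1)$. The only chord that separates $\{a+1,b\}$ from $\{a,b+1\}$ is $c$, so the claim follows from (\ref{ratio}). \end{proof}

For a chord $c=[a,b]$, let $B_c$ be the function on pairs that is $+1$ on $\{a+1,b\}$ and $\{a,b+1\}$, is $-1$ on $\{a,b\}$ and $\{a+1,b+1\}$, and is zero elsewhere. Its sum over the pairs inside an arc is 1 if the arc is one of the two arcs of $c$, and is zero otherwise. By (\ref{excess}) and (\ref{inex}), it follows that $m-\lambda=\sum_cD(c)B_c$. Therefore
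\begin{align*}
\sum_{\{u,v\}}\bigl(m(u,v)-\lambda\bigr)\log\frac{m(u,v)}{\lambda}
&=\sum_{c=[a,b]}D(c)\log\frac{m(a+1,b)\,m(a,b+1)}{m(a,b)\,m(a+1,b+1)}\\
&\le\sum_c2\mu_cD(c) \qquad\text{(by Claim 1)}\\
&=0.
\end{align*}
Each term on the left is non-negative, and is zero only when $m(u,v)=\lambda$. So $x$ is exact.

\begin{center} Step 3. \end{center}

For $s<s'$ and $t<t'$, equation (\ref{ratio}) says that
\begin{equation} X_k(s,t)X_k(s',t')=\exp\Bigl(2\sum\mu_c\Bigr)X_k(s,t')X_k(s',t), \label{minors} \end{equation}
where the sum is over the chords whose position $(i,j)$ in type $k$ has $s\le i<s'$ and $t\le j<t'$. So Lemma~\ref{diagonal} applies to $X_k/d_k$, and gives $X_k(i,i)\ge d_k/(12n^2)$. Since $d_k\ge\lambda$, this proves (\ref{diagbound}).

Suppose that $c$ has position $(i,j)$ in type $k$. Cut $X_k$ after row $i$ and after column $j$, and let $P$ and $S$ be the sums of the upper left and lower right blocks. Summing (\ref{minors}) over $s\le i<s'$ and $t\le j<t'$, and using (\ref{loss}), we obtain
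\[ \ell_k(c)^2\le e^{-2\mu_c}PS\le e^{-2\mu_c}(nd_k/2)^2. \]
Since $x$ is exact, it follows that
\begin{equation} \alpha(c)=\sum_k\ell_k(c)\le e^{-\mu_c}n^2\lambda. \label{mubound} \end{equation}
Now take $c=[k-i,k+i]$. By (\ref{minors}),
\[ X_k(i,i+1)X_k(i+1,i)=e^{-2\mu_c}X_k(i,i)X_k(i+1,i+1)\ge\frac{e^{-2\mu_c}d_k^2}{144n^4}. \]
Each factor on the left is at most $d_k$, so each is at least $e^{-2\mu_c}\lambda/(144n^4)$. Together with (\ref{mubound}), this proves (\ref{offbound}). \end{proof}

\begin{proof}[Proof of Theorem~\ref{fractional}] Necessity is Lemma~\ref{necessary}. For sufficiency, name the teams as in Lemma~\ref{circle}, and let $d_k$ be the number of rounds of type $k$. Take an exact plan $x$ from Theorem~\ref{plan}, and use the weights $x_k/d_k$ in every round of type $k$. \end{proof}

\section{Integral timetables} \label{sec:integral}

Both Theorem~\ref{integral} and Corollary~\ref{repeated} will follow from the next result.

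\begin{theorem} If $\lambda\ge2^{14}n^{12}$, then every admissible gap vector with integer entries has an exact plan with integer entries. \label{intplan} \end{theorem}

Rounding a plan creates errors in its losses. The difficulty is that we can afford to correct these errors only by subtracting from entries that are known to be large. To see that this is enough, we need two facts about adjacent chords.

Every chord is either an \emph{even} chord $E(k,i)$ or an \emph{odd} chord $O(k,i)$, where
\begin{align*}
E(k,i)&=[k-i,k+i] &&(1\le i\le n-1),\\
O(k,i)&=[k-i,k+i+1] &&(1\le i\le n-2).
\end{align*}
The chord $E(k,i)$ has position $(i,i)$ in type $k$. The chord $O(k,i)$ has position $(i,i+1)$ in type $k$, and position $(i+1,i)$ in type $k+1$.

Two chords are \emph{neighbours} if one is obtained from the other by moving one end by one step. Two neighbours of a chord are \emph{opposite} if they are obtained by moving the same end in the two directions. Thus $O(k,i)$ has four neighbours, which form the opposite pairs
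\[ \{E(k,i),\ E(k+1,i+1)\} \qquad\text{and}\qquad \{E(k,i+1),\ E(k+1,i)\}. \]

\begin{lemma} For an admissible gap vector, $\alpha(E(k,i))+\alpha(E(k+1,i))\ge\lambda$. \label{shift} \end{lemma}

\begin{proof} Let $u=k-i+1$ and $v=k+i+1$. In the mirror plan, teams meet only if their names have different parity, so $m(u,v)=0$. Apply (\ref{inex}) to $w=m-\lambda$ for this plan. As its losses are zero, (\ref{excess}) gives
\[ -\lambda=\alpha\bigl((u-1,v]\bigr)-\alpha(E(k+1,i))-\alpha(E(k,i))+\alpha\bigl((u,v-1]\bigr). \]
The first and last terms on the right are non-negative. \end{proof}

\begin{lemma} Let $c'$ and $c''$ be opposite neighbours of an odd chord $c$. Then $\ell(c)\le\ell(c')+\ell(c'')$ for every plan. \label{opposite} \end{lemma}

\begin{proof} It is enough to prove the inequality for each $\ell_k$. Losses are non-negative by (\ref{loss}), so we may assume that $c$ has a position $(i,j)$ in type $k$. As $c$ is odd, $i\ne j$; by symmetry suppose that $i<j$. One of $c'$ and $c''$ has position $(i+1,j)$ or $(i,j-1)$. For this chord and for $c$, the minimum in (\ref{loss}) is attained by the first sum, and the sum for the neighbour contains every term of the sum for $c$. \end{proof}

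\begin{proof}[Proof of Theorem~\ref{intplan}] Call an even chord $c$ \emph{high} if $\alpha(c)\ge\lambda/2$, and \emph{low} otherwise. Call an entry of a matrix of type $k$ \emph{safe} if it is on the diagonal, or if it is the entry $(i,i+1)$ or $(i+1,i)$ and $E(k,i)$ is high. Let $x$ be the exact plan given by Theorem~\ref{plan}. Each of its safe entries is at least
\[ \frac{\lambda}{576n^8}\ge25n^4. \]
Again there are three steps.
\begin{enumerate}[{Step} 1.]
\item We round $x$ to an integral plan whose losses are slightly too small.
\item We restore the losses by operations that subtract only from safe entries.
\item We check that no entry has become negative.
\end{enumerate}

\begin{center} Step 1. \end{center}

By Theorem~\ref{birkhoff}, each $X_k$ is a non-negative combination of at most $n^2$ permutation matrices. Separate the coefficients into integer and fractional parts. This gives $X_k=Y_k+Z_k$, where $Y_k$ and $Z_k$ are non-negative, $Y_k$ is integral, and the row and column sums of $Z_k$ all equal some $z_k\le n^2$. Since $d_k$ is an integer, so is $z_k$.

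The matrices $W_k=Y_k+z_kI$ form an integral plan for $d$, whose safe entries are at least $25n^4-n^2\ge24n^4$. Let $\Delta(c)$ be the loss of the plan $(Z_k)$ on the chord $c$. Loss is additive, multiples of $I$ have zero loss, and $x$ is exact. So the loss of $(W_k)$ on $c$ is $\alpha(c)-\Delta(c)$. It follows that $\Delta(c)$ is an integer, and by (\ref{loss}),
\[ 0\le\Delta(c)\le n\sum_kz_k\le n^4. \]

\begin{center} Step 2. \end{center}

Let $1\le i_1\le i_2\le n-1$ and $1\le j_1\le j_2\le n-1$. The \emph{switch} of type $k$ on the rectangle $\{i_1,\dots,i_2\}\times\{j_1,\dots,j_2\}$ subtracts 1 from the entries
\[ (i_1,j_1) \quad\text{and}\quad (i_2+1,j_2+1) \]
of the matrix of type $k$, and adds 1 to the entries $(i_1,j_2+1)$ and $(i_2+1,j_1)$. It preserves row and column sums. By the first expression in (\ref{loss}), it increases the loss by 1 on the chords whose positions lie in the rectangle, and changes no other loss. We shall use switches to increase the loss on every chord $c$ by exactly $\Delta(c)$.

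Call the odd chord $O(k,i)$ \emph{good} if $E(k,i)$ and $E(k,i+1)$ are both high, or if $E(k+1,i)$ and $E(k+1,i+1)$ are both high. Otherwise call it \emph{bad}. A bad chord has a low neighbour in each of these two pairs. By Lemma~\ref{shift}, $E(k,j)$ and $E(k+1,j)$ are never both low. Hence a bad chord $c$ has two opposite low neighbours $c'$ and $c''$, and its other two neighbours are high. By Lemma~\ref{opposite}, applied to $(Z_k)$, we can choose integers with
\[ \Delta(c)=\gamma(c,c')+\gamma(c,c''), \qquad 0\le\gamma(c,c')\le\Delta(c'), \qquad 0\le\gamma(c,c'')\le\Delta(c''). \]
We now attach switches to the good, the low and the high chords in turn.

\medskip
\noindent\emph{Good chords.} A good chord $c$ has position $(i,i+1)$ or $(i+1,i)$ in some type $k$ for which $E(k,i)$ and $E(k,i+1)$ are high. Perform $\Delta(c)$ switches on the rectangle consisting of this one position. They subtract from the entries $(i,i+1)$ and $(i+1,i+2)$, or from their transposes, and these are safe.

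\medskip
\noindent\emph{Low chords.} Let $e=E(k,i)$ be low. For each $h=1,\dots,\Delta(e)$, let $S_h$ be the set of bad neighbours $c$ of $e$ with $\gamma(c,e)\ge h$. The positions of these chords in type $k$ are among $(i\pm1,i)$ and $(i,i\pm1)$. Perform one switch on the smallest rectangle that contains these positions and $(i,i)$.

\begin{claim} Apart from $e$ and the members of $S_h$, every chord in this rectangle is high. The switch subtracts only from safe entries. \end{claim}

\begin{proof} Suppose that a member of $S_h$ has position $(i+1,i)$. It is bad, and $e$ is one of its low neighbours. So its two neighbours that are neither $e$ nor opposite to $e$, namely $[k-i-1,\ k+i\pm1]$, are high. In particular $E(k,i+1)$ is high. The other three positions are similar. A member at $(i,i+1)$ also forces $E(k,i+1)$ to be high, and a member at $(i-1,i)$ or $(i,i-1)$ forces $E(k,i-1)$ to be high.

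Any further chord in the rectangle has a position $(i\pm1,i\pm1)$. It is a neighbour of a member of $S_h$ of the kind just considered, and so it is high.

The entry $(i_2+1,j_2+1)$ is on the diagonal unless exactly one of the positions $(i+1,i)$ and $(i,i+1)$ belongs to a member of $S_h$. In that case it is $(i+2,i+1)$ or $(i+1,i+2)$, and it is safe because $E(k,i+1)$ is high. Likewise $(i_1,j_1)$ is either on the diagonal, or is $(i-1,i)$ or $(i,i-1)$ with $E(k,i-1)$ high. \end{proof}

The switches so far have increased the loss by exactly $\Delta(c)$ on each good, bad or low chord $c$.

\medskip
\noindent\emph{High chords.} Let $e=E(k,i)$ be high, and suppose that its loss has so far been increased by $\rho$. This increase comes from switches attached to low chords obtained from $e$ by moving both ends by one step. There are at most four such chords, so $0\le\rho\le4n^4$. Perform $\Delta(e)-\rho$ switches on the single position $(i,i)$, where a negative number means that the switch is reversed. All four entries involved are safe, and $|\Delta(e)-\rho|\le4n^4$.

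\begin{center} Step 3. \end{center}

We now have integral matrices with row and column sums $d_k$, whose total loss on each chord $c$ is $\alpha(c)$. Only safe entries have been decreased.

A switch attached to a chord at position $(i,j)$ alters only rows $i-1,\dots,i+2$, and always $|i-j|\le1$. So a given entry is altered by the switches attached to at most eight odd chords and four even chords. There are at most $n^4$ switches for each odd chord and at most $4n^4$ for each even chord. The entry therefore decreases by at most $24n^4$, and by Step~1 it remains non-negative.

The matrices thus form an integral plan for $d$, and it is exact by Lemma~\ref{exact}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{integral} and Corollary~\ref{repeated}] In both cases necessity follows from Lemma~\ref{necessary}. For sufficiency, name the teams as in Lemma~\ref{circle}; in the case of the corollary, apply that lemma to $P$ before repeating the words. The numbers $d_k$ of rounds of each type form an admissible gap vector for the index $\lambda$. By Theorem~\ref{intplan} there is an integral exact plan, and by Theorem~\ref{birkhoff} its matrix of type $k$ is a sum of $d_k$ permutation matrices. Each of these is a perfect matching between $L_k$ and $R_k$. Assigning them to the rounds of type $k$ gives a timetable. \end{proof}

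\section{Concluding remarks}

Conjecture~\ref{conj} itself remains open. By Theorem~\ref{fractional}, it is now purely a question of integrality: it is equivalent to Briskorn's conjecture restricted to pattern sets with $2n-2$ breaks. In particular, no weighted counting argument that is valid for fractional timetables can produce a counterexample.

We have not tried to optimize the bound $2^{14}n^{12}$. The size of $\lambda$ is used only to ensure that the safe entries exceed the rounding errors, and it would be interesting to replace the bound by an absolute constant. Also, our timetables do not control how the $\lambda$ meetings of two teams are shared between their venues, or how they are spread through the season. We do not know what further conditions such requirements would impose.

\end{document}
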